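\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}} \newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}} \newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}} \newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}} \newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}} \newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}} \newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}} \newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{top}} \newcommand{\Se}{\mathrm{Se}}
\DeclareMathOperator{\Ind}{Ind} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Vect}{Vec} \DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section] \newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition} \newtheorem{lem}[teor]{Lemma}
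\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition} \newtheorem{ejem}[teor]{Example}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}

\begin{document}

\title[Clifford theory for dominant gradings]{Clifford theory for dominantly graded tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a $G$-grading of a tensor category dominant if, for each $g\in G$, the unit is a subquotient of a product of objects of degrees $g^{-1}$ and $g$. We prove a Clifford theorem for such gradings, with no invertible objects, duals or chain conditions. For finite $G$, every irreducible module category is induced, uniquely up to conjugacy, from one that stays irreducible over the trivial component, and we determine which inducing data occur. We also describe the module categories without proper Serre submodule categories, and show that the hypotheses on the group and on the grading are sharp.
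\end{abstract}

\maketitle

\section{Introduction}

Clifford's theorem describes the restriction of an irreducible representation to a normal subgroup, and recovers the representation by induction. Dade carried it over to graded rings \cite{D70,D86}, and Galindo \cite{G1} to module categories over a graded tensor category with an invertible object in each degree. Here we remove the invertible objects and find the range in which the categorical theorem is true.

All categories are essentially small and linear over a field $k$. A \emph{tensor category} is a nonzero abelian monoidal category whose tensor product is $k$-bilinear and biexact. Module categories are abelian with biexact action, and module functors are exact. This is the setting of \cite{G1}, except that we do not need $\End(\one)=k$. Objects need not have duals or finite length.

\begin{defin}
A \emph{submodule category} of a $\C$-module category $\M$ is a full subcategory closed under finite direct sums, subquotients and the action of $\C$. It is \emph{Serre} if it is also closed under extensions. A nonzero $\M$ is \emph{irreducible} if its only submodule categories are $0$ and $\M$, and \emph{simple} if these are its only Serre submodule categories.
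\end{defin}

\begin{obs}
Irreducible implies simple, and simple implies indecomposable. For exact module categories over a finite rigid tensor category the three notions agree, by \cite[Theorem 3.17]{EO}. In general they differ: the finite-dimensional $k[x]/(x^2)$-modules form a simple $\Vect$-module category that is not irreducible.
\end{obs}

Let $\C=\bigoplus_{g\in G}\C_g$ be graded by a group $G$, so that $\C_g\otimes\C_h\subseteq\C_{gh}$. For $U\subseteq G$ put $\C_U=\bigoplus_{g\in U}\C_g$.

\begin{defin}\label{def dominant}
The grading is \emph{dominant} if for each $g\in G$ there are $X_g\in\C_g$ and $Y_g\in\C_{g^{-1}}$ such that $\one$ is a subquotient of $Y_g\otimes X_g$.
\end{defin}

The strong gradings of \cite{G1}, in which each $\C_g$ contains an invertible object, are dominant. So is every faithful grading of a rigid tensor category with simple unit. For a dominant grading, $G$ acts on the $\C_e$-submodule categories of any $\C$-module category $\M$ by
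\begin{equation}\label{action}
g\A=\{T\in\M:\ W\otimes T\in\A\text{ for all }W\in\C_{g^{-1}}\},
\end{equation}
see Lemma \ref{lem action}. We denote by $\Omega(\M)$ the $G$-set of irreducible $\C_e$-submodule categories, and by $\Omega_\Se(\M)$ the $G$-set of simple Serre $\C_e$-submodule categories. Their elements are subcategories, not equivalence classes.

Let $H\subseteq G$ be a subgroup and $\N\subseteq\M$ a $\C_H$-submodule category. We say that $\M$ is \emph{induced} from $\N$, and write $\M=\Ind_H^G\N$, if restriction of module functors
\[
\F_\C(\M,\M')\longrightarrow\F_{\C_H}(\N,\M')
\]
is an equivalence for every $\C$-module category $\M'$. This property determines $\M$ from $\N$, and in the setting of \cite{G1} it gives $\C\boxtimes_{\C_H}\N$ (Remark \ref{rem compare}). We call a $\C_H$-module category $\N$ \emph{admissible} if, for all $g\in G$, the objectwise kernel of every morphism in $\F_{\C_H}(\C_{Hg},\N)$ is an exact functor.

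Our main result is the following.

\begin{teor}[Clifford theorem]\label{clifford}
Let $\C$ be a dominantly $G$-graded tensor category and $\M$ an irreducible $\C$-module category.
\begin{enumerate}
\item $\Omega(\M)\neq\emptyset$ if $G$ is finite, or if $G$ is a torsion group and $\M$ has a simple object.
\item Let $G$ be arbitrary, and let $\N\in\Omega(\M)$ have stabilizer $S$. Then $G$ is transitive on $\Omega(\M)$, and
\[
\M=\bigoplus_{gS\in G/S}g\N=\Ind_S^G\N .
\]
More generally, for each subgroup $H\supseteq S$ the $\C_H$-module category $\M_H=\bigoplus_{hS\in H/S}h\N$ is irreducible and $\M=\Ind_H^G\M_H$. One such subgroup is the inertia group $\{g: g\N\cong\N\text{ over }\C_e\}$.
\item The rule $\M\mapsto(S,\N)$ is a bijection from equivalence classes of irreducible $\C$-module categories with $\Omega(\M)\ne\emptyset$ to conjugacy classes of pairs formed by a subgroup $S$ and an admissible $\C_S$-module category $\N$ that is irreducible over $\C_e$. Admissibility is automatic if $\C$ is rigid, if $\C$ is braided, or if $\one$ is a direct summand of every $Y_g\otimes X_g$.
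\end{enumerate}
\end{teor}

The conjugate of $(S,\N)$ by $g$ is $(gSg^{-1},g\N)$, where $g\N$ is computed in $\Ind_S^G\N$. In a simple module category the conjugates of $\N$ can have extensions between them, and the theorem takes the following form.

\begin{teor}\label{clifford simple}
Let $\C$ be a dominantly $G$-graded tensor category and $\M$ a simple $\C$-module category.
\begin{enumerate}
\item $\Omega_\Se(\M)\neq\emptyset$ if $G$ is finite, or if $G$ is a torsion group and $\M$ has a simple object.
\item Let $G$ be arbitrary, and let $\N\in\Omega_\Se(\M)$ have stabilizer $S$. Then $G$ is transitive on $\Omega_\Se(\M)$, the sum $\bigoplus_{gS}g\N$ is a $\C$-submodule category induced from $\N$, and every object of $\M$ has a finite filtration with factors in it.
\item Let $K$ be the subgroup generated by $S$ and the elements $g$ such that $\Ext^1_\M(\N,g\N)\neq0$. For a subgroup $H\supseteq S$, let $\M_H$ be the Serre subcategory generated by the $h\N$, $h\in H$. Then $\M_H$ is a simple $\C_H$-module category, and $\M=\Ind_H^G\M_H$ if and only if $H\supseteq K$.
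\end{enumerate}
\end{teor}

In both theorems the conditions on $G$ in part (1) are best possible.

\begin{teor}\label{sharp}
\leavevmode
\begin{enumerate}
\item If $G$ is infinite, every dominantly $G$-graded tensor category $\C$ has a simple module category with no simple $\C_e$-submodule category. It can be taken irreducible if the objects of $\C$ have finite length.
\item If $G$ is not a torsion group and $k=\mathbb C$, there are a semisimple rigid crossed product $\C=\C_e\rtimes G$ and an irreducible $\C$-module category, with objects of finite length, that has no simple $\C_e$-submodule category.
\end{enumerate}
\end{teor}

Dominance is exactly the condition under which all graded module categories are induced (Theorem \ref{descent} and Proposition \ref{necessary}), and admissibility can fail (Example \ref{ex inadmissible}). The statements about restriction need less: for finite $G$ they hold for every grading (Corollary \ref{cor any grading}). There is also a version for indecomposable module categories, valid for every group when objects have finite length (Proposition \ref{indecomposable}).

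The closest earlier result is \cite[Theorem 1.5]{G1}. It assumes a strong grading and a given $\N$, and asserts transitivity on equivalence classes and induction from the inertia group. It is stated for Serre subcategories, but its proof forms closures under sums and subquotients only. Read with those closures, it is a special case of Theorem \ref{clifford}(2). Read with Serre subcategories in the usual sense, its second assertion fails (Example \ref{ex square}), and Theorem \ref{clifford simple}(3) supplies the exact condition.

Invertible objects were previously removed under finiteness and rigidity assumptions: for semisimple module categories over fusion categories by Galindo \cite{G2} and Meir--Musicantov \cite{MM}, and for exact module categories over finite rigid tensor categories by Mej\'ia Casta\~no--Mombelli \cite{MCM}; see also \cite{GJS}. The parametrization by pairs $(S,\N)$ comes from those papers, which go on to describe the pairs by cohomological data. For semisimple module categories over infinite semisimple rigid categories, a coset grading is constructed in \cite[\S3.2]{Tan}. Internal Hom algebras, the tool of \cite{G2,MCM}, need not exist in our setting. We replace them by a descent argument for subobjects.

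Section 2 collects facts on subcategories and module functors. Section 3 treats graded module categories and induction. Theorems \ref{clifford} and \ref{clifford simple} are proved in Section 4. Section 5 contains an application to crossed products, the proof of Theorem \ref{sharp} and the counterexamples.

\section{Preliminaries}

\subsection{Topologizing and Serre subcategories}
A full subcategory of an abelian category $\M$ is \emph{topologizing} if it is closed under finite direct sums and subquotients \cite{Ro}. A class of objects $\X$ generates a topologizing subcategory $\langle\X\rangle_\tp$, consisting of the subquotients of finite direct sums of objects of $\X$. It also generates a Serre subcategory $\langle\X\rangle_\Se\supseteq\langle\X\rangle_\tp$, consisting of the objects with a finite filtration whose factors are subquotients of objects of $\X$.

Several arguments apply to both notions. In them, \emph{closed} means either ``topologizing'' throughout or ``Serre'' throughout, and $\langle\X\rangle$ and $\bigvee$ denote the corresponding closure and join. An exact functor $F$ maps $\langle\X\rangle$ into $\langle F\X\rangle$. Two subcategories are \emph{disjoint} if they have only zero objects in common.

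\begin{lem}\label{lem disjoint}
Let $\A$ and $\A_i$, $i\in I$, be topologizing subcategories of $\M$.
\begin{enumerate}
\item If $\A$ is disjoint from every $\A_i$, it is disjoint from $\langle\bigcup\A_i\rangle_\Se$.
\item If the $\A_i$ are pairwise disjoint, the sum functor $\bigoplus\A_i\to\M$ is fully faithful, with essential image $\langle\bigcup\A_i\rangle_\tp$.
\item If the $\A_i$ are pairwise disjoint and $\B_i\subseteq\A_i$ are closed in $\M$, then $\A_j\cap\bigvee_i\B_i=\B_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A nonzero object of $\langle\bigcup\A_i\rangle_\Se$ has a nonzero subquotient in some $\A_i$.

(2) The image of a morphism from an object of $\A_i$ to one of $\A_j$ lies in both, which gives full faithfulness. It remains to see that subobjects of a sum are sums of subobjects. By (1) and induction it suffices to treat $U\subseteq T_1\oplus T_2$ with $T_i\in\A_i$. The quotient of $U$ by $(U\cap T_1)\oplus(U\cap T_2)$ is a subquotient of both $T_1$ and $T_2$, hence zero.

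(3) An object of $\bigvee\B_i$ is a finite direct sum (by (2), in the topologizing case) or an iterated extension (in the Serre case) of objects of the $\B_i$. If it lies in $\A_j$, the pieces with $i\neq j$ vanish.
\end{proof}

The next lemma takes the place of a chain condition.

\begin{lem}\label{lem atom}
Let $\Lambda$ be a set of closed subcategories of $\M\ne0$ that contains $0$ and $\M$ and is stable under finite intersections and joins. Suppose that a finite group $G$ acts on $\Lambda$ by order automorphisms, fixing only $0$ and $\M$. Then $\Lambda$ has a minimal nonzero element.
\end{lem}

\begin{proof}
Call a nonzero $\A\in\Lambda$ \emph{separated} if each $g\A$ is equal to $\A$ or disjoint from it. Every nonzero $\B\in\Lambda$ contains a separated element. Indeed, let $U\ni e$ be a subset of $G$ of largest size with $\A=\bigcap_{g\in U}g\B\neq0$. If $\A\cap s\A\neq0$, then $U\cup sU=U$, so $s\A=\A$.

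Choose a separated $\A$ whose stabilizer $S$ has least order. Let $0\neq\B\subseteq\A$ be in $\Lambda$, and take a separated $\D\subseteq\B$. If $s\D=\D$ then $\A\cap s\A\neq0$, so $s\in S$. By the choice of $\A$, the stabilizer of $\D$ is all of $S$. The join of the $g\D$ is fixed by $G$, so it is $\M$. Lemma \ref{lem disjoint}(3), applied to $g\D\subseteq g\A$ for $gS\in G/S$, gives $\A=\D$. Hence $\A=\B$.
\end{proof}

\subsection{Module categories and module functors}\label{sub hat}
We suppress associativity and unit constraints, and those of module functors.

\begin{lem}\label{lem intersection}
Let $P\subseteq E$ in $\C$ and $U\subseteq T$ in a $\C$-module category. Then $(E\otimes U)\cap(P\otimes T)=P\otimes U$ inside $E\otimes T$.
\end{lem}

\begin{proof}
The intersection is the kernel of $P\otimes T\to P\otimes(T/U)\to E\otimes(T/U)$, and the second arrow is a monomorphism.
\end{proof}

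If $\J$ is a Serre submodule category of $\M$, the action descends to a biexact action on the quotient $\M/\J$. Serre submodule categories of $\M/\J$ correspond to those of $\M$ containing $\J$, and every subobject in $\M/\J$ comes from a subobject in $\M$; see \cite[Chapter III]{Ga} for quotient categories.

Let $\C$ be $G$-graded and $\N$ a $\C_H$-module category. Denote by $\widehat\N$ the category of $k$-linear functors $\Psi:\C\to\N$, \emph{exact or not}, with coherent natural isomorphisms $\Psi(Z\otimes W)\cong Z\otimes\Psi(W)$ for $Z\in\C_H$. Morphisms are natural transformations compatible with these isomorphisms. Since each $Z\otimes-$ is exact, $\widehat\N$ is abelian, with objectwise kernels and cokernels. The category $\C$ acts on it by
\[
(V\otimes\Psi)(W)=\Psi(W\otimes V).
\]
This action is exact in $\Psi$, and it is exact in $V$ when $\Psi$ is exact. Evaluation at $\one$ is a $\C_H$-linear equivalence from the objects of $\widehat\N$ vanishing on $\C_{G\setminus H}$ to $\N$.

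\section{Dominantly graded tensor categories}

For any grading and any closed $\C_e$-submodule category $\A$ of a $\C$-module category, put
\[
\Phi_g\A=\langle V\otimes T:\ V\in\C_g,\ T\in\A\rangle .
\]
This is again a closed $\C_e$-submodule category, and
\begin{equation}\label{lax}
\Phi_e\A=\A,\qquad \Phi_g\Phi_h\A\subseteq\Phi_{gh}\A .
\end{equation}
When the grading is dominant we fix objects $X_g,Y_g$ as in Definition \ref{def dominant}.

\begin{lem}\label{lem action}
Let $\C$ be dominantly graded and $\M$ a $\C$-module category.
\begin{enumerate}
\item The functors $X_g\otimes-:\M\to\M$ are faithful.
\item $\Phi_g\A=g\A$ for every closed $\C_e$-submodule category $\A$. Formula \eqref{action} defines an action of $G$ by order automorphisms on the $\C_e$-submodule categories of $\M$, and it preserves the Serre ones.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $T$ is a subquotient of $Y_g\otimes X_g\otimes T$. So the exact functor $X_g\otimes-$ kills no nonzero object.

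(2) By \eqref{lax}, $\Phi_g\A\subseteq g\A$. Conversely, $T\in g\A$ is a subquotient of $Y_{g^{-1}}\otimes(X_{g^{-1}}\otimes T)\in\Phi_g\A$. For $V\in\C_{gh}$ and $T\in\A$, the object $V\otimes T$ is a subquotient of $(V\otimes Y_h)\otimes(X_h\otimes T)$. Thus the inclusion in \eqref{lax} is an equality.
\end{proof}

In particular, a $\C_e$-submodule category is stable under $\C_H$ exactly when $H$ fixes it.

\begin{ejem}
If $\C$ is rigid, $\one$ is simple and all $\C_g$ are nonzero, the grading is dominant, because $X^*\otimes X\to\one$ is an epimorphism for $X\neq0$. This includes the Tambara--Yamagami categories, which are excluded in \cite[Remark 1.4]{G1}.
\end{ejem}

\begin{ejem}
The unit may be neither a subobject nor a quotient of any $Y\otimes X$. Let $\operatorname{char}k\ne2$, let $v_1,v_2$ be the standard basis of $L=k^2$, and take the row vectors $f_1=(1,1)$, $f_2=(1,-1)$. The matrices $\pm I,\pm v_if_j$ form a monoid. Grade its category $\C$ of finite-dimensional representations by the eigenvalue of $-I$.

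The odd part is the category of modules over $k\times M_2(k)$. Its simple objects are $L$ and a line killed by all $v_if_j$. So among products of odd simple objects only $L\otimes L$ can have $\one$ as a subquotient. It does: $\one$ is a quotient of the span of $v_1\otimes v_1$ and $v_2\otimes v_2$. But an invariant vector of $L\otimes L$ is a multiple of both $v_i\otimes v_i$, and an invariant linear form is a multiple of both $f_j\otimes f_j$, so these are zero.
\end{ejem}

\emph{In the rest of this section $\C$ is dominantly $G$-graded and $H\subseteq G$ is a subgroup.}

\subsection{Module categories graded over cosets}
A $\C$-module category is \emph{$G/H$-graded} if $\M=\bigoplus_{x\in G/H}\M_x$ with $\C_g\otimes\M_x\subseteq\M_{gx}$. We write $o$ for the coset $H$, and $\C^x=\bigoplus_{gx=o}\C_g$; thus $\C^{gH}=\C_{Hg^{-1}}$. Lemma \ref{lem action} gives $\M_{gH}=g\M_o$. The category of degree-preserving module functors is denoted by $\F^{\gr}_\C(\M,\M')$.

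For any $\C$-module category $\M$, let $\M[G/H]$ be the graded module category with a copy of $\M$ in each degree. Here $V\in\C_g$ sends $T$ in degree $x$ to $V\otimes T$ in degree $gx$. Adding the components is a module functor $\Sigma:\M[G/H]\to\M$.

In the next two proofs, given $x\in G/H$, we choose $g$ with $gx=o$ and write $X=X_g$, $Y=Y_g$.

\begin{lem}\label{lem conservative}
Let $\pi:\G\to\M$ be a degree-preserving module functor between $G/H$-graded module categories. If $\pi_o:\G_o\to\M_o$ is an equivalence, so is $\pi$.
\end{lem}

\begin{proof}
Fix $x$ and $T\in\G_x$. If $\pi T=0$, then $\pi_o(X\otimes T)=0$, so $T=0$ by Lemma \ref{lem action}(1). Being exact, $\pi$ is therefore faithful and reflects isomorphisms.

We claim that every subobject $U\subseteq\pi T$ is the image of a subobject of $T$. Put $E=Y\otimes X$, and choose $P\subseteq E$ with an epimorphism $p:P\to\one$. Since $\pi_o$ is an equivalence, there is $U_1\subseteq X\otimes T$ with $\pi U_1=X\otimes U$. Set
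\[
\widetilde U=(p\otimes T)\big((Y\otimes U_1)\cap(P\otimes T)\big)\subseteq T,
\]
the intersection being taken in $E\otimes T$. As $\pi$ is an exact module functor, Lemma \ref{lem intersection} gives
\[
\pi\widetilde U=(p\otimes\pi T)\big((E\otimes U)\cap(P\otimes\pi T)\big)=(p\otimes\pi T)(P\otimes U)=U .
\]

Let $f:\pi T\to\pi T'$ with $T'\in\G_x$. By the claim, the graph of $f$ is the image of some $R\subseteq T\oplus T'$. The projection $R\to T$ is invertible because its image under $\pi$ is. The composite $T\cong R\to T'$ is mapped to $f$, so $\pi$ is full.

Finally, each $M\in\M_x$ is a subquotient of $Y\otimes(X\otimes M)$, which lies in the essential image of $\pi$. By the claim this image is closed under subquotients.
\end{proof}

The following is an analogue of the full faithfulness in Dade's theorem on strongly graded rings \cite{D80}.

\begin{teor}\label{descent}
Let $\M$ and $\M'$ be $G/H$-graded $\C$-module categories.
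\begin{enumerate}
\item Restriction $\F^{\gr}_\C(\M,\M')\to\F_{\C_H}(\M_o,\M'_o)$ is an equivalence.
\item $\M=\Ind_H^G\M_o$.
\end{enumerate}
\end{teor}

\begin{proof}
(1) \emph{Full faithfulness.} Let $F,F'$ be degree-preserving module functors, and $\eta:F_o\to F'_o$ a morphism of $\C_H$-module functors. Any extension $\theta:F\to F'$ of $\eta$ satisfies, for $T\in\M_x$,
\begin{equation}\label{good}
W\otimes\theta_T=\eta_{W\otimes T}\qquad\text{for all }W\in\C^x .
\end{equation}
Call $T\in\M_x$ \emph{good} if some $\theta_T:FT\to F'T$ satisfies \eqref{good}. Since $X\otimes-$ is faithful, $\theta_T$ is unique, and it is natural for morphisms between good objects. Objects of $\M_o$ are good, with $\theta_T=\eta_T$. If $T$ is good and $V$ is homogeneous, then $V\otimes T$ is good, with $\theta_{V\otimes T}=V\otimes\theta_T$.

Let $U$ be a subobject of a good object $T$. By naturality of $\eta$, the composite
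\[
FU\to FT\xrightarrow{\theta_T}F'T\to F'(T/U)
\]
is killed by $X\otimes-$, so it is zero. Thus $\theta_T$ induces maps $FU\to F'U$ and $F(T/U)\to F'(T/U)$. They satisfy \eqref{good}, since $\eta_{W\otimes U}$ and $\eta_{W\otimes(T/U)}$ are the maps induced by $\eta_{W\otimes T}$. So subquotients of good objects are good. Every $T\in\M_x$ is a subquotient of the good object $Y\otimes(X\otimes T)$. Hence $\eta$ has a unique extension.

\emph{Essential surjectivity.} Let $F:\M_o\to\M'_o$ be a $\C_H$-module functor. With the notation of \S\ref{sub hat}, define $\rho:\M\to\widehat{\M'_o}$ and $\rho':\M'\to\widehat{\M'_o}$ by
\[
(\rho T)(W)=F\big((W\otimes T)_o\big),\qquad(\rho'T')(W)=(W\otimes T')_o .
\]
Both are exact and commute with the action of $\C$. Let $\G_x$ be the category of triples $(T,T',\varphi)$, where $T\in\M_x$, $T'\in\M'_x$ and $\varphi:\rho T\to\rho'T'$ is an isomorphism. Morphisms are pairs of morphisms commuting with $\varphi$. Since $\rho$ and $\rho'$ are exact, $\G_x$ is abelian, with kernels and cokernels computed in $\M_x\times\M'_x$. So the diagonal action on $\G=\bigoplus_x\G_x$ is biexact, and the projections $\pi:\G\to\M$ and $\pi':\G\to\M'$ are degree-preserving module functors.

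For $x=o$ the functors $\rho T$ and $\rho'T'$ vanish on $\C_{G\setminus H}$, so $\varphi$ amounts to an arbitrary isomorphism $\varphi_\one:FT\to T'$. Therefore $\pi_o$ is an equivalence, and the maps $\varphi_\one$ form an isomorphism $F\pi_o\cong\pi'_o$ of $\C_H$-module functors. By Lemma \ref{lem conservative}, $\pi$ is an equivalence, and $\pi'\pi^{-1}$ extends $F$.

(2) For any $\C$-module category $\M''$, composition with $\Sigma$ is an equivalence $\F^{\gr}_\C(\M,\M''[G/H])\to\F_\C(\M,\M'')$. Apply (1) to $\M'=\M''[G/H]$.
\end{proof}

\begin{obs}\label{rem compare}
Thus a $G/H$-graded module category is determined by its component $\M_o$. The categories $\C\boxtimes_{\C_H}\N$ of \cite{G1,G2,MCM} are $G/H$-graded with component $\N$ in degree $o$, so they are induced from $\N$ in our sense.
\end{obs}

\subsection{Existence of induced module categories}

\begin{prop}\label{existence}
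A $\C_H$-module category $\N$ is equivalent to $\M_o$, for some $G/H$-graded $\C$-module category $\M$, if and only if it is admissible. In that case objectwise cokernels in $\F_{\C_H}(\C^x,\N)$ are exact as well.
\end{prop}

\begin{proof}
Suppose $\N=\M_o$ and fix $x$. Grade the regular module category $\C$ by placing $\C_g$ in degree $gx$; its component of degree $o$ is $\C^x$. The degree-preserving module functors $\C\to\M$ are the functors $-\otimes T$ with $T\in\M_x$. By Theorem \ref{descent}, $T\mapsto-\otimes T$ is an equivalence $\M_x\to\F_{\C_H}(\C^x,\N)$. The kernel and cokernel of $-\otimes f$ are $-\otimes\ker f$ and $-\otimes\operatorname{coker}f$, which are exact.

Conversely, let $\N$ be admissible. Regard $\I_x=\F_{\C_H}(\C^x,\N)$ as a full subcategory of $\widehat\N$, extending functors by zero. It is closed under kernels. By the nine lemma, the quotient of an exact functor by an exact subfunctor is exact, so $\I_x$ is closed under images and cokernels too. Hence it is abelian, with objectwise exact sequences. The action of $\C_g$ maps $\I_x$ to $\I_{gx}$ and is biexact. So $\bigoplus_x\I_x$ is a graded module category, and $\I_o\cong\N$.
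\end{proof}

\begin{prop}\label{automatic}
Every $\C_H$-module category is admissible if $\C$ is rigid, if $\one$ is a direct summand of every $Y_g\otimes X_g$, or if $\C$ is braided.
\end{prop}

\begin{proof}
Let $\Psi$ be the kernel of a morphism in $\F_{\C_H}(\C_{Hg},\N)$. It is left exact and commutes with the action of $\C_H$. Given an epimorphism $q:W\to W'$ in $\C_u$, $u\in Hg$, we must show that $\Psi(q)$ is an epimorphism. For $X\in\C_u$ and $Y\in\C_{u^{-1}}$, the morphism $q\otimes Y$ lies in $\C_e$, so
\[
\Psi(q\otimes Y\otimes X)\cong(q\otimes Y)\otimes\Psi(X)
\]
is an epimorphism.

In the first two cases we can choose $X$, $Y$ and $\varepsilon:Y\otimes X\to\one$ so that $W'\otimes\varepsilon$ is a split epimorphism: take the evaluation $W'^*\otimes W'\to\one$, or a retraction $Y_u\otimes X_u\to\one$. Then
\[
\Psi(q)\,\Psi(W\otimes\varepsilon)=\Psi(W'\otimes\varepsilon)\,\Psi(q\otimes Y\otimes X)
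\]
is an epimorphism, and so is $\Psi(q)$.

In the braided case put $Z=Y_u\otimes X_u\in\C_e$. Then $Z\otimes\Psi(q)\cong\Psi(Z\otimes q)\cong\Psi(q\otimes Z)$ is an epimorphism. The exact functor $Z\otimes-$ is faithful on $\N$, because $\one$ is a subquotient of $Z$.
\end{proof}

\section{Clifford theory}

We first study restriction to $\C_e$, for gradings that need not be dominant. A nonzero module category is called \emph{minimal} if it has no closed submodule categories other than $0$ and itself. This means irreducible or simple, according to the sense of ``closed''. The passage to $\M[G]$ in the next proof follows the duality between gradings and group actions of Cohen and Montgomery \cite{CM}.

\begin{teor}\label{restriction}
Let $\C$ be any $G$-graded tensor category and $\M$ a minimal $\C$-module category.
\begin{enumerate}
\item If $G$ is finite, or if $G$ is a torsion group and $\M$ has a simple object, then $\M$ has a minimal closed $\C_e$-submodule category.
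\item Let $\N$ be a minimal closed $\C_e$-submodule category, and suppose that $G$ is a torsion group or that the grading is dominant. Then $S=\{g:\Phi_g\N=\N\}$ is a subgroup, and $\Phi_g\N$ depends only on $gS$. The categories $\Phi_g\N$, $gS\in G/S$, are pairwise disjoint and their join is $\M$. The nonzero ones are exactly the minimal closed $\C_e$-submodule categories.
\end{enumerate}
\end{teor}

\begin{proof}
Below, $\B$ denotes a nonzero closed $\C_e$-submodule category. The join $\bigvee_g\Phi_g\B$ is stable under $\C$, so
\begin{equation}\label{generate}
\M=\bigvee_{g\in G}\Phi_g\B .
\end{equation}
Moreover,
\begin{equation}\label{torsion}
\B\subseteq\Phi_u\B\ \text{ and }\ u^n=e\ (n\geq1)\quad\Longrightarrow\quad\B=\Phi_u\B ,
\end{equation}
because $\B\subseteq\Phi_u\B\subseteq\dots\subseteq\Phi_u^n\B\subseteq\B$ by \eqref{lax}.

(1) Let $G$ be finite. The closed $\C$-submodule categories of $\M[G]$ are the families $(\A_g)_{g\in G}$ of closed $\C_e$-submodule categories of $\M$ with $\Phi_h\A_g\subseteq\A_{hg}$. An element $s\in G$ acts on them by $(\A_g)_g\mapsto(\A_{gs})_g$. A fixed family is constant, and its value is stable under $\C$, so it is $0$ or $\M[G]$. By Lemma \ref{lem atom} there is a minimal nonzero family $(\A_g)$. Choose $g$ with $\A_g\neq0$. If $\B\subseteq\A_g$, then $(\Phi_{hg^{-1}}\B)_h$ is a nonzero family contained in $(\A_h)_h$, so $\B=\A_g$. Thus $\A_g$ is minimal.

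Now let $G$ be a torsion group, $L$ a simple object and $\N=\langle\C_e\otimes L\rangle$. Suppose $\B\subseteq\N$. Since $L$ is simple, \eqref{generate} gives $L\in\Phi_g\B$ for some $g$. Then $\B\subseteq\N\subseteq\Phi_g\B$, and $\B=\N$ by \eqref{torsion}.

(2) By \eqref{generate} and Lemma \ref{lem disjoint}(1), a minimal closed $\C_e$-submodule category is contained in some $\Phi_h\B$, whatever $\B$ is. For a dominant grading all assertions now follow from Lemma \ref{lem action}(2), since order automorphisms preserve minimality and distinct minimal elements are disjoint.

Let $G$ be a torsion group, and suppose $\B\subseteq\Phi_g\N$. Choose $h$ with $\N\subseteq\Phi_h\B$. Then $\B\subseteq\Phi_g\N\subseteq\Phi_{gh}\B$, so $\B=\Phi_g\N$ by \eqref{torsion}. Thus each $\Phi_g\N$ is zero or minimal, and every minimal closed $\C_e$-submodule category is one of them. In particular, $\N\subseteq\Phi_g\N$ implies $g\in S$.

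By \eqref{lax}, $S$ is then a submonoid of the torsion group $G$, hence a subgroup. For $s\in S$ we have $\Phi_g\N=\Phi_g\Phi_s\N\subseteq\Phi_{gs}\N$, and equality follows by using $s^{-1}$. Finally, if $\Phi_g\N=\Phi_{g'}\N\neq0$, choose $h$ with $\N\subseteq\Phi_h\Phi_g\N$. Then $hg,hg'\in S$, so $gS=g'S$.
\end{proof}

With Lemma \ref{lem disjoint}(2) this gives the following.

\begin{corol}\label{cor any grading}
Let $\C$ be a tensor category with any grading by a finite group $G$. Every irreducible $\C$-module category is a direct sum of at most $|G|$ irreducible $\C_e$-module categories.\qed
\end{corol}

\emph{In the rest of this section the grading is dominant.} For a $\C_e$-submodule category $\A\subseteq\M$, the family $(g\A)_{g\in G}$ is a $G$-graded submodule category $\gr\A$ of $\M[G]$, with $\A$ in degree $e$; this construction is used in \cite[\S4]{G1}. If $\A\cong\A'$ over $\C_e$, Theorem \ref{descent} gives a graded equivalence $\gr\A\cong\gr\A'$, so $g\A\cong g\A'$. Thus $G$ also acts on equivalence classes, and the inertia group of $\A$ is a subgroup.

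\begin{proof}[Proof of Theorem \ref{clifford}]
Take ``closed'' to mean topologizing. Part (1) is Theorem \ref{restriction}(1).

(2) Theorem \ref{restriction}(2) and Lemma \ref{lem disjoint}(2) give transitivity and the decomposition $\M=\bigoplus_{gS}g\N$, which is a $G/S$-grading. Grouping the summands along $G/S\to G/H$ gives a $G/H$-grading with $\M_H$ in degree $o$. So $\M=\Ind_H^G\M_H$ by Theorem \ref{descent}. A nonzero $\C_H$-submodule category of $\M_H$ meets some $h\N$, hence contains it, hence contains all its $H$-translates.

(3) A pair obtained from $\M$ is admissible by Proposition \ref{existence}. By transitivity the pairs obtained from $\M$ are the conjugates of any one of them, and by (2) each of them determines $\M$. An equivalence of $\C$-module categories commutes with \eqref{action}. So the rule is well defined and injective.

Given an admissible pair $(S,\N)$, Proposition \ref{existence} provides a $G/S$-graded $\M$ with $\M_o=\N$. Since $g\N=\M_{gS}$, the stabilizer of $\N$ is $S$. A nonzero $\C$-submodule category contains a nonzero homogeneous object, so it meets $\N$ by Lemma \ref{lem action}(1). It therefore contains $\N$ and all $g\N$. Thus $\M$ is irreducible. The last assertion is Proposition \ref{automatic}.
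\end{proof}

\begin{proof}[Proof of Theorem \ref{clifford simple}]
Take ``closed'' to mean Serre. Parts (1) and (2) follow from Theorem \ref{restriction}, Lemma \ref{lem disjoint}(2) and Theorem \ref{descent}.

(3) A nonzero Serre $\C_H$-submodule category of $\M_H$ meets some $h\N$ by Lemma \ref{lem disjoint}(1), so it contains all of them. Thus $\M_H$ is simple.

We claim that $\Ext^1(a\N,b\N)\neq0$ implies $g:=a^{-1}b\in K$. We may assume $g\notin S$. Then an exact sequence
\[
0\to T'\to T\to T''\to0,\qquad T'\in b\N,\quad T''\in a\N,
\]
splits if and only if $T\in a\N\oplus b\N$. The action of $G$ preserves topologizing joins, so $a\N\oplus b\N=a(\N\oplus g\N)$. If the sequence does not split, \eqref{action} gives $W\in\C_{a^{-1}}$ with $W\otimes T\notin\N\oplus g\N$. Tensoring with $W$ then yields a nonsplit extension of $W\otimes T''\in\N$ by $W\otimes T'\in g\N$. This proves the claim.

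Suppose $H\supseteq K$. For $x\in G/H$ let $\M_x$ be the Serre subcategory generated by the $g\N$, $g\in x$. These subcategories are pairwise disjoint by Lemma \ref{lem disjoint}(1). By the claim and the long exact sequences of Yoneda Ext, $\Ext^1(\M_x,\M_y)=0$ for $x\neq y$. So the topologizing subcategory $\bigoplus_x\M_x$ is Serre, and therefore equals $\M$. This is a $G/H$-grading with $\M_H$ in degree $o$, and Theorem \ref{descent} applies.

Conversely, suppose $\M=\Ind_H^G\M_H$. The inclusion of $\M_H$ in degree $o$ of $\M[G/H]$ extends to a module functor $F:\M\to\M[G/H]$, and $\Sigma F\cong\id$ by the universal property. The objects of $g\N$ are subquotients of sums of objects of $\C_g\otimes\N$, so $F$ places them in degree $gH$. If $g\notin H$, then $F$ splits every extension of an object of $\N$ by an object of $g\N$. Applying $\Sigma$, the extension itself splits. Hence $K\subseteq H$.
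\end{proof}

\begin{obs}
Part (1) of both theorems holds for every group if all objects of $\C_e$ and $\M$ have finite length and $\C_e$ has finitely many simple objects up to isomorphism. Indeed, the Serre $\C_e$-submodule category generated by one nonzero object then has finitely many simple objects, so it contains some $\N\in\Omega_\Se(\M)$. A simple object of $\N$ lies in every nonzero $\C_e$-submodule category of $\N$, so it generates an irreducible one.
\end{obs}

\begin{prop}\label{indecomposable}
Let $\M$ be an indecomposable $\C$-module category. Suppose that $G$ is finite, or that every object of $\M$ is a finite direct sum of indecomposable objects. Then $\M$ is the direct sum of its indecomposable $\C_e$-module summands, and $G$ permutes them transitively. If $\B$ is one of them and $H$ is its stabilizer, then $\M=\Ind_H^G\B$.
\end{prop}

\begin{proof}
The $\C_e$-module summands are the complemented elements of the lattice of $\C_e$-submodule categories, by Lemma \ref{lem disjoint}(2). They are stable under finite intersections, finite joins and $G$. The complement of a summand is unique, being the largest $\C_e$-submodule category disjoint from it. So a summand fixed by $G$ is a $\C$-module summand, and equals $0$ or $\M$.

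We show that $\M$ is the direct sum of its minimal nonzero summands. For finite $G$, Lemma \ref{lem atom} gives one, and the sum of its translates is a fixed summand. In the other case, consider the equivalence relation on indecomposable objects generated by $T\sim T'$ when $\Hom(V\otimes T,T')\neq0$ for some $V\in\C_e$. There are no nonzero morphisms between different classes, so $\M$ is the direct sum of their additive closures. Each of these is an indecomposable $\C_e$-module category.

The sum over one $G$-orbit of minimal summands is a fixed summand, so there is only one orbit. Thus $\M$ is $G/H$-graded with $\M_o=\B$, and Theorem \ref{descent} applies.
\end{proof}

\section{Crossed products and sharpness of the hypotheses}

\subsection{Crossed product tensor categories}
Let $G$ act on a tensor category $\D$. Extending a $\D$-module structure to $\D\rtimes S$ is the same as giving an $S$-equivariant structure; see \cite[\S2]{Ta} and \cite[\S5.3]{G1}. Each component of $\D\rtimes G$ contains an invertible object, so Theorem \ref{clifford} yields the following.

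\begin{corol}
Let a finite group $G$ act on any tensor category $\D$. The irreducible $\D\rtimes G$-module categories are classified, up to equivalence, by conjugacy classes of triples consisting of a subgroup $S$, an irreducible $\D$-module category, and an $S$-equivariant structure on it.\qed
\end{corol}

A similar list of simple module categories is proposed in \cite[\S5.3]{G1} for arbitrary $G$. By Theorem \ref{sharp}(1), for infinite $G$ there is always a simple module category that is not induced from such data.

\subsection{Extensions between conjugates}

\begin{ejem}\label{ex square}
Let $\Gamma$ be the symmetry group of a square with vertex set $\mathbb Z/4$, and $\Gamma_0$ the subgroup of index two preserving the parity of vertices. Then $\C=\Vect_\Gamma$ is strongly graded by $G=\Gamma/\Gamma_0$. Let $R$ be the path algebra of the quiver with arrows $i\to i\pm1$, modulo all paths of length two. The group $\Gamma$ acts on $R$, so the finite-dimensional $R$-modules form a $\C$-module category $\M$. It is simple, because $\Gamma$ permutes the simple modules $L_0,\dots,L_3$ transitively.

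The simple Serre $\C_e$-submodule categories are $\N=\langle L_0,L_2\rangle_\Se$ and $\N'=\langle L_1,L_3\rangle_\Se$, and both are semisimple. The reflection $i\mapsto-i$ lies in $\Gamma_0$. It fixes $L_0$ and $L_2$, and exchanges $L_1$ and $L_3$. Hence $\N\not\cong\N'$, and the inertia group of $\N$ is trivial. But $\C\boxtimes_{\C_e}\N\cong\N\oplus\N'$ is semisimple and $\M$ is not. Here $S=\{e\}$ and $K=G$.
\end{ejem}

\subsection{Infinite groups}
The first construction below is modelled on Glimm's use of Cantor sets for group actions with irregular orbits \cite{Gl}.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) For a finite set $I=\{i_1<\dots<i_r\}$ of positive integers write $g_I=g_{i_1}\cdots g_{i_r}$, and put $[n]=\{1,\dots,n\}$. Since $G$ is infinite, we can choose $g_1,g_2,\ldots\in G$ with all $g_I$ distinct: take $g_{n+1}$ different from all $g_I^{-1}g_J$, $I,J\subseteq[n]$.

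Choose nonzero objects $L_I\in\C_{g_I}$ such that, whenever $i$ is smaller than every element of $J$,
\begin{equation}\label{tree}
\begin{gathered}
L_{\{i\}\cup J}\text{ is a subquotient of }X_{g_i}\otimes L_J,\\
L_J\text{ is a subquotient of }Y_{g_i}\otimes L_{\{i\}\cup J}.
\end{gathered}
\end{equation}
In general, take $L_\emptyset=\one$ and $L_{\{i\}\cup J}=X_{g_i}\otimes L_J$. If objects of $\C$ have finite length, we take all $L_I$ simple instead. This is possible by induction on $|I|$: a simple $L_J$ is a subquotient of $Y_{g_i}\otimes X_{g_i}\otimes L_J$, hence of $Y_{g_i}\otimes L$ for some composition factor $L$ of $X_{g_i}\otimes L_J$.

The product $\cP=\prod_{g\in G}\C_g$ is a $\C$-module category, with $(V\otimes T)_{hg}=V\otimes T_g$ for $V\in\C_h$. Let $T\in\cP$ have $L_I$ in position $g_I$ for every $I$, and zero elsewhere. Let $\cP'$ be the Serre submodule category generated by $T$. By Zorn's lemma there is a Serre submodule category $\J\subseteq\cP'$ maximal among those not containing $T$. Then $\M=\cP'/\J$ is simple, and $T\neq0$ in $\M$.

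For $U\subseteq G$, the projection $p_U$ onto the positions in $U$ is a direct summand of the identity of $\cP$ and commutes with $\C_e$. It therefore induces an exact $\C_e$-module endofunctor of $\M$. Let $\M(U)$ be the Serre $\C_e$-submodule category of objects killed by $p_{G\setminus U}$. Disjoint subsets give disjoint subcategories.

Fix $n$. For $I\subseteq[n]$ put $U_I=\{g_{J}:J\cap[n]=I\}$ and $T_I=p_{U_I}T\in\M(U_I)$, so that $T=\bigoplus_IT_I$. By \eqref{tree}, $T_I$ is a subquotient of $X_{g_{i_1}}\otimes\dots\otimes X_{g_{i_r}}\otimes T_\emptyset$, and $T_\emptyset$ is a subquotient of $Y_{g_{i_r}}\otimes\dots\otimes Y_{g_{i_1}}\otimes T_I$. As $T\neq0$ in $\M$, all $2^n$ objects $T_I$ are nonzero in $\M$.

Suppose that $\M$ has a simple $\C_e$-submodule category. Its Serre closure is simple by Lemma \ref{lem disjoint}(1). By Theorem \ref{clifford simple}(2), $T$ lies in the Serre subcategory generated by finitely many $\N_1,\dots,\N_m\in\Omega_\Se(\M)$. Each $\M(U_I)$ then meets, and so contains, some $\N_j$. The $\M(U_I)$ are pairwise disjoint, so $2^n\le m$. This is absurd, since $m$ does not depend on $n$.

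If the $L_I$ are simple, every subobject of $T$ is a direct summand, in $\cP$ and hence in $\M$. Let $\A$ be a nonzero $\C$-submodule category of $\M$. Its Serre closure is $\M$, so $T$ has a finite filtration with factors in $\A$. The filtration splits, so $T\in\A$. Thus the submodule category of $\M$ generated by $T$ is irreducible, and it has no simple $\C_e$-submodule category either.

(2) Let $\mathfrak g=\bigoplus_{i\in G}\mathfrak{sl}_2(\mathbb C)$, with $G$ permuting the summands by left translation. Let $\C_e$ be the category of finite-dimensional $\mathfrak g$-modules. Almost all summands act trivially on each such module, so $\C_e$ is semisimple and rigid. The crossed product $\C=\C_e\rtimes G$ acts on $\mathfrak g$-modules by tensoring and twisting.

For $m\in\mathbb Z$ let $L(m)$ be the simple $\mathfrak{sl}_2$-module of highest weight $m$. Its tensor product with a finite-dimensional module has finite length, with factors $L(m')$, $m'\in\mathbb Z$; see \cite[Chapter 1]{Hu}. If $m\geq0$, then all $m'\geq0$. Also $L(0)$ is a factor of $L(|m|)\otimes L(m)$: for $m\ge0$ by self-duality, and for $m<0$ because the highest weight is $0$.

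For $\lambda:G\to\mathbb Z$ let $L(\lambda)$ be the simple highest weight $\mathfrak g$-module. For finite $F\subseteq G$ it is the outer tensor product of the $L(\lambda(i))$, $i\in F$, and $L(\lambda|_{G\setminus F})$. Consequently:
\begin{itemize}
\item[(a)] For $V\in\C_e$, the module $V\otimes L(\lambda)$ has finite length. Its factors are modules $L(\mu)$ with $\mu=\lambda$ outside a finite set, and $\mu(i)\geq0$ whenever $\lambda(i)\geq0$.
\item[(b)] If $\mu$ is obtained from $\lambda$ by changing finitely many values to $0$, then $L(\mu)$ is a factor of some $V\otimes L(\lambda)$.
\end{itemize}

Let $t\in G$ have infinite order. Let $\lambda_g$ be $-1$ on $\{gt^n:n\geq0\}$ and $0$ elsewhere. The group $G$ permutes the $L(\lambda_g)$ transitively. Let $\M$ be the $\C$-submodule category they generate. By (a), its objects have finite length, and each simple object is an $L(\mu)$ with $\mu$ equal to some $\lambda_g$ outside a finite set. For large $n$, the weight $\lambda_{gt^n}$ is obtained from such a $\mu$ by changing finitely many values to $0$. By (b), every nonzero $\C_e$-submodule category $\A$ contains some $L(\lambda_a)$. In particular $\M$ is irreducible.

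By (b) again, $\A$ contains $L(\lambda_{at})$. By (a), the objects of $\A$ all of whose factors $L(\mu)$ have $\mu(a)\geq0$ form a Serre $\C_e$-submodule category of $\A$. It contains $L(\lambda_{at})$ but not $L(\lambda_a)$. So $\A$ is not simple.
\end{proof}

\subsection{Dominance and admissibility}

\begin{prop}\label{necessary}
Let $\C$ be a $G$-graded tensor category whose grading is not dominant.
\begin{enumerate}
\item Some $G$-graded $\C$-module category is not induced from its component of degree $e$.
\item If $\one$ is simple, there are a simple $\C$-module category, a simple Serre $\C_e$-submodule category $\N$ of it, and $g\in G$ with $\C_g\otimes\N=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let dominance fail at $g$, and let $\A\subseteq\C$ be the submodule category generated by $\C_g$. A sum $\bigoplus_i Y_i\otimes X_i$ is a summand of $(\bigoplus Y_i)\otimes(\bigoplus X_i)$, so $\one\notin\A$.

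(1) Grade the module category $\C$ by placing $\C_h$ in degree $hg^{-1}$. If it were induced from $\C_g$, the inclusion $\C_g\to\A$ would extend to a module functor $\C\to\A\subseteq\C$ isomorphic to the identity. This contradicts $\one\notin\A$.

(2) Since $\one$ is simple, $\one\notin\langle\A\rangle_\Se$. Take a Serre submodule category $\J\supseteq\A$ maximal among those not containing $\one$. Then $\M=\C/\J$ is simple and is graded by the images $\M_h$ of the $\C_h$, with $\M_e\neq0=\M_g$. Taking degree $e$ in \eqref{generate} shows that $\N=\M_e$ is simple.
\end{proof}

\begin{ejem}
Without dominance the pair $(S,\N)$ of Theorem \ref{restriction} does not determine $\M$. Grade $\C=\Vect_{\mathbb N}$ by parity. Let its generator act on $\Vect\oplus\Vect$ by $(T_0,T_1)\mapsto(T_1^{\oplus a},T_0^{\oplus b})$. The choices $(a,b)=(1,4)$ and $(2,2)$ give inequivalent irreducible module categories. In both, $S$ is trivial and $\N=\Vect$, with the generator of $\C_e$ acting by $T\mapsto T^{\oplus4}$.
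\end{ejem}

\begin{ejem}\label{ex inadmissible}
We construct a dominantly $\mathbb Z/2$-graded $\C$, finite as an abelian category and with $\End(\one)=k$, and an irreducible $\C_0$-module category $\N$ that is not admissible.

Let $\Delta_0=\{1,2\}$ and $\Delta_1=\{3,4\}$. Let $\Gamma$ be the monoid of self-maps of $\Delta=\Delta_0\cup\Delta_1$, written on the right, that either map each $\Delta_i$ into itself (even maps) or map each into the other (odd maps). Put $t=(13)(24)$, and let $z$ send $3$ to $4$ and fix the other points. The monoid algebra $A=k_{\id}\oplus k_z$ is an algebra in $\Vect_\Gamma$. Let $\C$ be the category of $A$-bimodules in $\Vect_\Gamma$, graded by parity. The product $\otimes_A$ is biexact, since $A\cong k\times k$ as an ungraded algebra. For the odd object $X=A\otimes k_t\otimes A$, the product $X\otimes_AX$ has the summand $A\otimes A$, which maps onto the unit $A$. So the grading is dominant.

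The category $\Vect_\Gamma$ acts on the category $\V=\V_0\oplus\V_1$ of finite-dimensional $\Delta$-graded spaces, where $\V_i$ is supported on $\Delta_i$, by
\[
(W\otimes T)_i=\bigoplus_{\gamma\in\Gamma}W_\gamma\otimes T_{i\gamma}.
\]
Hence $\C$ acts by $\otimes_A$ on left $A$-modules in $\V$. Let $\N$ be the category of $A$-modules in $\V_0$. As $z$ fixes $1$ and $2$, its objects are pairs $(T_1,T_2)$ of ordinary $A$-modules, and
\[
(W\otimes_AT)_i=\bigoplus_{j=1,2}\Big(\bigoplus_{i\gamma=j}W_\gamma\Big)\otimes_AT_j .
\]
This is biexact, so $\N$ is a $\C_0$-module category. It is semisimple with four simple objects. If $T_j\neq0$ and $\gamma$ is even with constant value $j$ on $\Delta_0$, then $(A\otimes k_\gamma\otimes A)\otimes_AT=(A\otimes T_j,A\otimes T_j)$ contains all four. So $\N$ is irreducible.

For an $A$-module $T$ in $\V_1$, consider $F_T=-\otimes_AT:\C_1\to\N$. It is the cokernel of a morphism $F_{A\otimes A\otimes T}\to F_{A\otimes T}$ of exact $\C_0$-module functors. If $\N$ were admissible, $F_T$ would be exact by Proposition \ref{existence}. Take $T_3=0$ and $T_4=k$, with $z$ acting on $T_4$ as the identity. Then $(k_z\otimes_AT)_3=T_4\neq0$, so the map $u:k_z\otimes_AT\to T$ induced by $k_z\subseteq A$ is not a monomorphism. The functor $F_T$ sends the monomorphism $A\otimes k_t\otimes k_z\to A\otimes k_t\otimes A$ to $A\otimes k_t\otimes u$, which is not a monomorphism either. So $\N$ is not admissible.

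In particular $\N$ is not a $\C_0$-submodule category of any $\C$-module category, since $\gr\N$ would then contradict Proposition \ref{existence}.
\end{ejem}

\end{document}
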